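\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\shpr}{\diamond}
\newcommand{\bs}{\bar{S}}
\newcommand{\bfone}{{\bf 1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tphi}{\tilde{\varphi}}

\begin{document}

\title{Free Baxter Algebras and Graphs of Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Guo and
Keigher~\cite[Theorems 3.5 and 4.1]{GK} that mixable shuffles define
the free commutative Baxter algebra on a commutative algebra $A$.
The base ring, the weight $\lambda$ and the algebra $A$ are all
arbitrary. One induction of a few lines gives commutativity,
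associativity and the universal property, and no product of three
tensors is ever expanded.

The identity
\begin{equation}
P(x)P(y)=P\bigl(xP(y)+P(x)y+\lambda xy\bigr)
\label{eq:bax}
\end{equation}
goes back to Baxter~\cite{Ba}. Free algebras for it were described by
Rota~\cite{Ro} and Cartier~\cite{Ca}, and then in the above generality
by Guo and Keigher, who established associativity by enumerating the
mixable shuffles of three vectors. A shorter route is now standard.
The mixable shuffle product obeys the recursion that defines Hoffman's
quasi-shuffle product~\cite{Ho,EG}. From the recursion one proves
commutativity, associativity and the multiplicativity of the universal
map by three inductions, each with its own calculation.

We replace these calculations by one observation. Adjoin a scalar
$\vep$ with $\vep^2=\lambda\vep$. It is known that
equation~(\ref{eq:bax}) holds exactly when the graph
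$\{P(x)+\vep x\}$ is closed under multiplication~\cite{At,Da},
and this does not require the multiplication to be associative.
So the associator of three elements of the graph lies in the graph.
Its coefficient of $\vep$ consists of associators of shorter tensors,
and vanishes by induction. But the only element of the graph whose
coefficient of $\vep$ vanishes is $0$. The same words prove
commutativity and multiplicativity.

Section~\ref{sec:def} contains the definitions and the graph criterion.
In section~\ref{sec:shuf} we recall the mixable shuffle product and
check equation~(\ref{eq:bax}) for it. The theorem is stated and proved
in section~\ref{sec:free}. These three sections use no result from the
literature. Section~\ref{sec:rel} compares the argument with earlier
ones and gives the sources of its ingredients.

\section{Baxter operators and their graphs}
\label{sec:def}

Fix a commutative ring $C$ with identity and an element $\lambda\in C$.
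Tensor products are over $C$. A {\bf product} on a $C$-module $W$ is
any $C$-bilinear map $W\times W\to W$. The term {\bf $C$-algebra} is
reserved for a module with a commutative, associative product and an
identity. Homomorphisms of $C$-algebras preserve identities.

\begin{defn}
Let $W$ be a $C$-module with a product. A $C$-linear map $P:W\to W$
is a {\bf Baxter operator} (of weight $\lambda$) if
equation~(\ref{eq:bax}) holds for all $x,y\in W$.
A {\bf Baxter $C$-algebra} is a $C$-algebra with a Baxter operator.
A {\bf homomorphism} of Baxter $C$-algebras is a $C$-algebra
homomorphism that commutes with the operators.
\end{defn}

The ring $C[\vep]=C[t]/(t^2-\lambda t)$, where $\vep$ is the class of
$t$, has the $C$-basis $1,\vep$. For a $C$-module $W$ put
\[ W[\vep]=C[\vep]\otimes W=W\oplus\vep W. \]
Every $C$-multilinear map, and in particular every product, extends
uniquely to a $C[\vep]$-multilinear map, for which we keep the same
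symbol. Extension of scalars respects sums and composites of such maps.
The {\bf graph} of a $C$-linear map $P:W\to W$ is the $C$-submodule
\[ \Gamma(P)=\{P(x)+\vep x\mid x\in W\}\subseteq W[\vep]. \]
If $P(x)+\vep x$ lies in $W$, then $x=0$. Hence
\begin{equation}
\Gamma(P)\cap W=0.
\label{eq:meet}
\end{equation}

\begin{lemma}
\label{lem:graph}
Let $W$ be a $C$-module with a product. A $C$-linear map $P:W\to W$
is a Baxter operator if and only if $\Gamma(P)$ is closed under the
product of $W[\vep]$.
\end{lemma}

\begin{proof}
The element
\[ (P(x)+\vep x)(P(y)+\vep y)
   =P(x)P(y)+\vep\bigl(xP(y)+P(x)y+\lambda xy\bigr) \]
lies in $\Gamma(P)$ if and only if equation~(\ref{eq:bax}) holds.
\end{proof}

\section{The mixable shuffle product}
\label{sec:shuf}

We recall the construction of~\cite{GK}. Let $m,n\geq 0$.
An {\bf $(m,n)$-shuffle} is a permutation $\sigma$ of
$\{1,\ldots,m+n\}$ whose inverse is increasing on $\{1,\ldots,m\}$ and
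on $\{m+1,\ldots,m+n\}$. A {\bf mixable $(m,n)$-shuffle} $(\sigma,T)$
consists of such a $\sigma$ and a set $T$ of pairs $(k,k+1)$, each
satisfying $\sigma(k)\leq m<\sigma(k+1)$. Write $\bs(m,n)$ for the set
of all these $(\sigma,T)$.

Let $A$ be a $C$-algebra. Given $x=x_1\otimes\cdots\otimes x_m$ and
$y=y_1\otimes\cdots\otimes y_n$ with factors in $A$, put
$(z_1,\ldots,z_{m+n})=(x_1,\ldots,x_m,y_1,\ldots,y_n)$.
Let $\sigma(x\otimes y;T)$ be the tensor obtained from
$z_{\sigma(1)}\otimes\cdots\otimes z_{\sigma(m+n)}$ by multiplying
together the factors in places $k$ and $k+1$, for each $(k,k+1)\in T$.
The formula
\[ x\shpr^+ y=\sum_{(\sigma,T)\in\bs(m,n)}
   \lambda^{|T|}\,\sigma(x\otimes y;T) \]
is multilinear in the $x_i$ and $y_j$. So it defines a product on
$\sha_C^+(A)=\bigoplus_{k\geq 0}A^{\otimes k}$, the
{\bf mixable shuffle product}. The empty tensor
$1_C\in A^{\otimes 0}=C$ is a two-sided identity for $\shpr^+$.

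Now let
\[ \sha_C(A)=A\otimes\sha_C^+(A)=\bigoplus_{k\geq 1}A^{\otimes k}, \]
and define a product $\shpr$, an operator $P_A$ and a map
$j_A:A\to\sha_C(A)$ by
\[ (a\otimes u)\shpr(b\otimes v)=ab\otimes(u\shpr^+v),\qquad
   P_A(x)=1_A\otimes x,\qquad j_A(a)=a\otimes 1_C. \]
We regard $\sha_C(A)$ as an $A$-module through the first tensor factor.
Then $\shpr$ is $A$-bilinear, $\bfone=j_A(1_A)$ is a two-sided identity
for it, and $j_A(a)=a\bfone$. In particular $j_A$ is multiplicative.
The {\bf length} of a pure tensor is its number of factors.
A pure tensor of length $1$ has the form $a\bfone$. One of length
$k>1$ has the form $aP_A(x)$, where $x$ is pure of length $k-1$.

\begin{lemma}
\label{lem:bax}
$P_A$ is a Baxter operator for the product $\shpr$.
\end{lemma}

\begin{proof}
The pairs in $T$ never overlap. So we can record
$(\sigma,T)\in\bs(m,n)$ as a word, with a letter $\mathsf X$,
$\mathsf Y$ or $\mathsf Z$ for each factor $x_i$, $y_j$ or $x_iy_j$
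of $\sigma(x\otimes y;T)$. Every word with
$\#\mathsf X+\#\mathsf Z=m$ and $\#\mathsf Y+\#\mathsf Z=n$ arises
exactly once: replacing each $\mathsf Z$ by a marked pair
$\mathsf{XY}$ recovers $\sigma$ and $T$. Also $|T|=\#\mathsf Z$.

Take pure tensors $x=a\otimes u$ and $y=b\otimes v$ of lengths
$m,n\geq 1$, where $u$ or $v$ may be empty. Removing the first letter
of a word leaves an arbitrary word for $\bs(m-1,n)$, $\bs(m,n-1)$ or
$\bs(m-1,n-1)$, according as that letter is $\mathsf X$, $\mathsf Y$
or $\mathsf Z$. Therefore
\begin{align*}
x\shpr^+y
&=a\otimes(u\shpr^+y)+b\otimes(x\shpr^+v)
  +\lambda\,ab\otimes(u\shpr^+v)\\
&=x\shpr P_A(y)+P_A(x)\shpr y+\lambda\,x\shpr y.
\end{align*}
By the definition of $\shpr$ we also have
\begin{equation}
P_A(x)\shpr P_A(y)=P_A(x\shpr^+y).
\label{eq:double}
\end{equation}
This gives equation~(\ref{eq:bax}) for pure tensors, and so for all
elements by bilinearity.
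\end{proof}

\section{The universal property}
\label{sec:free}

\begin{theorem}[Guo--Keigher]
\label{thm:main}
Let $A$ be a $C$-algebra.
\begin{enumerate}
\item
The product $\shpr$ is commutative and associative, and
$(\sha_C(A),P_A)$ is a Baxter $C$-algebra of weight $\lambda$.
\item
Let $(R,P)$ be a Baxter $C$-algebra of weight $\lambda$ and let
$\varphi:A\to R$ be a $C$-algebra homomorphism. Then exactly one
homomorphism of Baxter $C$-algebras
$\tphi:(\sha_C(A),P_A)\to(R,P)$ satisfies $\tphi\circ j_A=\varphi$.
\end{enumerate}
\end{theorem}

Both parts will follow from the next lemma, which makes no reference
to a product.

\begin{lemma}
\label{lem:zero}
Let $W$ be an $A$-module, $Q:W\to W$ a $C$-linear map, and
$\delta:\sha_C(A)^r\to W$ an $A$-multilinear map, where $r\geq 1$.
Suppose that
\begin{enumerate}
\item[\rm (i)] $\delta$ vanishes whenever one of its arguments is
$\bfone$, and
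\item[\rm (ii)] the extension of $\delta$ over $C[\vep]$ maps
$\Gamma(P_A)^r$ into $\Gamma(Q)$.
\end{enumerate}
Then $\delta=0$.
\end{lemma}

\begin{proof}
We show that $\delta(w_1,\ldots,w_r)=0$ for pure tensors $w_i$, by
induction on the sum of their lengths. If some $w_i$ has length $1$,
this follows from (i) and $A$-linearity. Otherwise, by $A$-linearity,
we may assume that $w_i=P_A(x_i)$ with $x_i$ pure, for every $i$.
Expand
\[ \delta(w_1+\vep x_1,\ldots,w_r+\vep x_r) \]
by multilinearity. In each term other than $\delta(w_1,\ldots,w_r)$,
some $w_i$ has been replaced by the shorter tensor $x_i$, so the term
is zero by induction. Thus the displayed element equals
$\delta(w_1,\ldots,w_r)$ and lies in $W$. It also lies in $\Gamma(Q)$,
by (ii). By equation~(\ref{eq:meet}) it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. The maps
\[ \delta_1(x,y)=x\shpr y-y\shpr x,\qquad
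   \delta_2(x,y,z)=(x\shpr y)\shpr z-x\shpr(y\shpr z) \]
are $A$-multilinear, because $\shpr$ is $A$-bilinear. They satisfy (i)
because $\bfone$ is a two-sided identity. They satisfy (ii), with
$Q=P_A$, because $\Gamma(P_A)$ is closed under subtraction and, by
Lemmas~\ref{lem:graph} and~\ref{lem:bax}, under $\shpr$.
So $\delta_1=0$ and $\delta_2=0$ by Lemma~\ref{lem:zero}.
Together with Lemma~\ref{lem:bax}, this proves part 1.

2. Regard $R$ as an $A$-algebra through $\varphi$. A homomorphism as
in the statement must send $a\bfone$ to $\varphi(a)$, and
$aP_A(x)=j_A(a)\shpr P_A(x)$ to $\varphi(a)P(\tphi(x))$. This forces
\[ \tphi(a_0\otimes a_1\otimes\cdots\otimes a_k)
   =\varphi(a_0)P\bigl(\varphi(a_1)P(\cdots P(\varphi(a_k))\cdots)\bigr), \]
and proves uniqueness.

Conversely, the right hand side is $C$-multilinear in the $a_i$, so
this formula defines a map $\tphi:\sha_C(A)\to R$. The formula shows
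that $\tphi$ is $A$-linear, that $\tphi\circ j_A=\varphi$, and that
$\tphi\circ P_A=P\circ\tphi$. It remains to show that the $A$-bilinear
map
\[ \delta_3(x,y)=\tphi(x\shpr y)-\tphi(x)\tphi(y) \]
is zero. It satisfies (i) because $\tphi(\bfone)=1_R$. Since
\[ \tphi(P_A(x)+\vep x)=P(\tphi(x))+\vep\tphi(x), \]
the map $\tphi$ sends $\Gamma(P_A)$ into $\Gamma(P)$. Both graphs are
closed under multiplication, so $\delta_3$ satisfies (ii) with $Q=P$.
By Lemma~\ref{lem:zero}, $\delta_3=0$.
\end{proof}

In~\cite{GK} the following statement comes first, as Theorem~3.5.
Here it is a consequence.

\begin{coro}
The product $\shpr^+$ makes $\sha_C^+(A)$ a $C$-algebra, and
$\sha_C(A)$ is the tensor product of the $C$-algebras $A$ and
$\sha_C^+(A)$.
\end{coro}

\begin{proof}
The submodule $I=\bigoplus_{k\geq 1}A^{\otimes k}$ of $\sha_C^+(A)$ is
closed under $\shpr^+$. The map $P_A$ is injective on $I$, since
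multiplying the first two factors undoes it. By
equation~(\ref{eq:double}) it carries $\shpr^+$ to $\shpr$. Hence
$\shpr^+$ is commutative and associative on $I$, and so also on
$\sha_C^+(A)=C\oplus I$, which is $I$ with an identity adjoined.
The last assertion is the definition of $\shpr$.
\end{proof}

\noindent{\bf Remark: }
For a polynomial algebra $A=C[X]$, Theorem~\ref{thm:main} gives the
free Baxter $C$-algebra on the set $X$. For $A=R$ and
$\varphi={\rm id}$, the equation $\delta_3=0$ is the formula
of~\cite[Proposition 4.2]{GK} for the product of two iterated Baxter
operators.

\section{Relation to earlier proofs}
\label{sec:rel}

The proof in~\cite{GK} counts the mixable shuffles of two and of three
vectors, and uses the counts to identify the two bracketings of a
triple product. The universal property then takes a further induction.
Of that material we have needed only the sorting of mixable shuffles by
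their first factor, which is reproved in Lemma~\ref{lem:bax}. The words
used there are the lattice paths of Fares~\cite{Fa}; see
also~\cite[\S 1]{Lo}. The identification of the resulting recursion
with Hoffman's is due to Ebrahimi-Fard and Guo~\cite{EG}.

The closest earlier proof is the recursive one, and our induction on
total length is the one in Hoffman's~\cite[Theorem 2.1]{Ho}. The
difference lies in the inductive step. In the recursive proof each
bracketing of a triple product is expanded into nine terms, which are
regrouped by a second use of the recursion and then compared. This is
written out, with an additional parameter $q$, in~\cite[Theorem 5.1]{Ho}.
Loday~\cite[\S 1]{Lo} arranges the calculation as seven tridendriform
relations, which reduce to three in the commutative case. The outcome
is that $\delta_2(P_A(x),P_A(y),P_A(z))$ is $P_A$ applied to a
combination of seven shorter associators. In our proof that identity is
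never derived or written down, because closure of the graph already
contains it. For the same reason commutativity and multiplicativity
need no calculations of their own.

Two other methods give associativity without matching terms. One
obtains the product from the cofree property of the tensor coalgebra,
following Newman and Radford~\cite{NR}; see~\cite[\S 1]{Lo}
and~\cite[\S 1]{Mo}. The other realizes tensors as nested sums, as in
Rota's algebra of sequences~\cite{Ro} or in quasi-symmetric
functions~\cite[\S 6]{Ho}. The first needs the cofree property and the
identification of $\shpr^+$ with a coalgebra map. The second needs a
model and a proof that the model is faithful. After either, the
universal property among Baxter algebras still has to be proved by a
separate argument. The only auxiliary object in our proof is the ring
$C[\vep]$ of rank two.

Lemma~\ref{lem:graph} is not new. For invertible $\lambda$ we have
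$R[\vep]\cong R\times R$, and $\Gamma(P)$ becomes the set of pairs
$(P(x),P(x)+\lambda x)$ underlying Atkinson's decomposition~\cite{At}.
For arbitrary weight the criterion is stated by
Das~\cite[Proposition 2.4]{Da}, with $R[\vep]$ written as a weighted
semidirect product. He deduces from it the associativity of
$xP(y)+P(x)y+\lambda xy$ on an algebra already known to be associative.
The algebra $R[\vep]$ also appears in the work of Garner and
Street~\cite{GS}, as the algebra of weighted Hurwitz series of length
two. What we add is Lemma~\ref{lem:zero}, which uses the graph before
associativity is known and reduces the three identities in
Theorem~\ref{thm:main} to a single statement. We know of no earlier
proof along these lines.

\end{document}
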